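\documentclass[final]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}

\begin{document}
\title{A short construction of unrectifiable normal currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of Schioppa's theorem that $\R^{k+2}$ contains
  a nonzero simple normal $k$-current with purely $2$-unrectifiable
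  support. The current is a limit of weighted smooth closed
  submanifolds, each obtained from the previous one by taking a square
  root in its normal bundle. All $k\ge2$ are treated at once, and the
  current has no boundary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Results}
A set $Y\subset\R^d$ is \textbf{purely $2$-unrectifiable} if
$\Hm^2(Y\cap\Phi(K))=0$ for every compact $K\subset\R^2$ and every
Lipschitz $\Phi:K\to\R^d$. A current of finite mass is \textbf{simple}
if its orienting $k$-vector is a wedge product of $k$ vectors at almost
every point, with respect to the mass measure. The main result of
Schioppa's paper \cite{Sch16} is that a simple normal current of
codimension two can have purely $2$-unrectifiable support. We prove it
in the following slightly stronger form.

\begin{thm}\label{thm:main}
  For every $k\ge2$ there is a nonzero simple normal $k$-current $T$
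  in $\R^{k+2}$ whose support is compact and purely
  $2$-unrectifiable. Moreover, $\partial T=0$.
\end{thm}

Linear isometric embeddings then give examples in $\R^d$ for all
$d\ge k+2$, and in Hilbert space.

The proof repeats one operation. Given a smooth closed submanifold $M$
of codimension two, with a complex normal coordinate $w$, we replace it
by the smooth submanifold
\begin{equation}\label{eq:idea}
  w^2=(\delta r)^2\bigl(\sin(x_\xi/r)+i\sin(x_\zeta/r)-a\bigr),
  \qquad x\in M,
\end{equation}
counted with half the weight. Here $x_\xi,x_\zeta$ are two of the
ambient coordinates, $r$ is very small and $a$ is a suitable constant.
The mass grows at most by a factor $1+3\delta^2$. On the other hand, a
Lipschitz graph over the $(x_\xi,x_\zeta)$-plane cannot follow a square
root around a branch point, so a fraction of order $\delta$ of the
graph stays away from the new manifold. We iterate with
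$\sum\delta_n^2<\infty$ and $\sum\delta_n=\infty$.

\subsection{Relation to previous work}
The theorem is motivated by a question of Morgan
\cite[Problem~3.8]{Mor}, which in \cite{Sch16} is relaxed as follows.
\begin{description}
\item[(Q-MorganRev)] Can each normal $k$-current in $\R^d$ be written
  as $\int R_t\,dQ(t)$ with the $R_t$ rectifiable, if the masses are
  not required to add up exactly?
\end{description}
This is possible for $k=1$ and $k=d-1$, see
\cite[Remark~4.4]{AM}, so the codimension in Theorem~\ref{thm:main}
cannot be lowered. For $2\le k\le d-2$ the theorem rules out any such
formula with $\int\mass(R_t)\,dQ(t)<\infty$. Indeed, by Fubini's
theorem $\spt T$ meets each $k$-dimensional $C^1$-submanifold in an
$\Hm^k$-null set, and restricting the formula to $\spt T$ would give
$T=0$.

The only earlier proof known to us is the original one. It starts from
the inverse limits of cube complexes of \cite{Sch15} and embeds such
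spaces in $l^2$, in $\R^4$ and in $\R^{k+2}$. The Euclidean embeddings
need infinite adapted subdivisions, radial basis neighbourhoods, and a
system of nonlinear projections with uniformly Lipschitz compositions.
Unrectifiability is obtained by following the sheets through all the
earlier stages. We use no result of \cite{Sch15,Sch16}, but we keep
three of their ideas: double covers of weight $1/2$ whose monodromy
forces holes in Lipschitz graphs; the balance between $\sum\delta_n^2$
and $\sum\delta_n$; and cycling through the coordinate planes, which
Schioppa credits to Kleiner. Related ideas appear in the recent
construction by Alberti, Bellettini, Marchese and Tak\'a\v{c}
\cite{ABMT} of a metric $2$-current in $\R^3$ which is not a flat
chain; that current is not normal.

Iterated square roots in nested tubes come from complex analysis.
Wermer \cite{Wer} used square roots to build polynomial hulls in $\C^2$
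without holomorphic discs, and Duval and Sibony \cite{DS} observed that
such sets can support closed positive currents.
Equation~\eqref{eq:idea} is a smooth, periodic analogue of the
recursion for these sets in Dujardin's paper \cite[Sec.~1]{Duj}, and
Lemma~\ref{lem:root} is a variant of \cite[Lemma~1.2]{Duj}.

What we add is the observation that Schioppa's scheme can be run with
this recursion, so that every stage is a \emph{smooth compact
  submanifold}. At small scales such a manifold is almost flat, however
it was produced. Thus each step can be analysed with no reference to
the earlier ones, and no complexes, inverse limits or compositions of
projections are needed.

\subsection{Organization}
Section~\ref{sec:cover} analyses the operation \eqref{eq:idea}.
Section~\ref{sec:cycle} iterates it. Theorem~\ref{thm:main} is the
combination of Lemma~\ref{lem:current} and Theorem~\ref{thm:unrect}.

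\subsection{Notational conventions}
We fix $k\ge2$ and identify $\R^2$ with $\C$. We write $|A|$ for the
Lebesgue measure of $A\subset\C$, $D_\rho$ for the disc
$\{w\in\C:|w|<\rho\}$, and $B(A,\rho)$ for the open
$\rho$-neighbourhood of $A\subset\R^{k+2}$. A \textbf{coordinate
  projection} is a map $P:\R^{k+2}\to\C$ of the form
$P(y)=y_\xi+iy_\zeta$ with $1\le\xi<\zeta\le k+2$.

Linear maps carry the operator norm $\|\cdot\|$. On $k$-vectors and
$k$-covectors we use the Euclidean norm, and we identify the two
spaces. A $k$-current of finite mass is then a vector measure
$T=\tau\|T\|$ with $|\tau|=1$, and $\mass(T)=\|T\|(\R^{k+2})$. This
mass is comparable to the one in \cite{Fed}, and equals it for simple
currents. The current $T$ is normal if $T$ and $\partial T$ have finite
mass. Integration over an oriented submanifold $M$ is denoted by
$[[M]]$.

\section{Double covers in $\R^{k+2}$}\label{sec:cover}
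\begin{defn}[Admissible manifolds]
  A set $M\subset\R^{k+2}$ is \textbf{admissible} if it is a nonempty,
  compact, oriented, smooth $k$-dimensional submanifold without
  boundary whose normal bundle is trivial. It need not be connected.
\end{defn}

For admissible $M$ choose smooth orthonormal normal fields
$\nu_1,\nu_2$ and let
\[
  E:M\times\C\to\R^{k+2},\qquad
  E(x,w)=x+(\re w)\,\nu_1(x)+(\im w)\,\nu_2(x).
\]
Give $M\times\C$ the product metric. Along $M\times\{0\}$ the
differential $dE$ is an isometry, so the tubular neighbourhood theorem
and compactness give:
\begin{description}
\item[(Tube)] Let $\lambda>1$. For all sufficiently small $\rho>0$, the
  map $E$ is a diffeomorphism of $M\times D_\rho$ onto $B(M,\rho)$ with
  $\|dE\|\le\lambda$ and $\|dE^{-1}\|\le\lambda$.
\end{description}
We write $E^{-1}=(p,q)$, where $p$ takes values in $M$ and $q$ in $\C$.

The branching will be governed by the function
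\[
  g:\C\to\C,\qquad g(s+it)=\sin s+i\sin t.
\]
It is $1$-Lipschitz and $2\pi\Z^2$-periodic, and $|g|\le\sqrt2$.

\begin{lem}[No approximate square root]\label{lem:root}
  Let $C\subset\C$ be a circle with centre in $2\pi\Z^2$ and radius in
  $[1,2]$. No continuous $u:C\to\C$ satisfies $|u^2-g|\le1/2$ on $C$.
\end{lem}
\begin{proof}
  We may assume that the centre is $0$. Let $z=s+it\in C$. One of
  $|s|,|t|$ lies in $[1/\sqrt2,2]\subset(\pi/6,5\pi/6)$, so
  $|g(z)|>1/2$. Also $\re(\bar zg(z))=s\sin s+t\sin t>0$. If $u$
  existed, the linear homotopies from $u^2$ to $g$ and from $g$ to the
  identity of $C$ would therefore avoid $0$. So $u^2$ would have winding
  number $1$ about $0$. But its winding number is twice that of $u$.
\end{proof}

\begin{lem}[Doubling]\label{lem:double}
  Let $M$ be admissible, $U\supset M$ open, $P$ a coordinate projection
  and $0<\delta\le1/30$. For every sufficiently small $r>0$ there is an
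  admissible $M'\subset B(M,2\delta r)\subset U$ with the following
  properties.
  \begin{description}
  \item[(Deg)] $\int_{M'}\omega=2\int_M\omega$ for every smooth closed
    $k$-form $\omega$ on $U$.
  \item[(Area)] $\Hm^k(M')\le2(1+3\delta^2)\Hm^k(M)$.
  \item[(Gap)] Let $C\subset\C$ be a circle with centre in $2\pi r\Z^2$
    and radius in $[r,2r]$, and let $\Phi:C\to\R^{k+2}$ be continuous
    with $P\circ\Phi=\mathrm{id}$. Then
    $\dist(\Phi(z),M')\ge\delta r/100$ for some $z\in C$.
  \end{description}
\end{lem}
\begin{proof}
  Take $\lambda\in(1,2]$ with $\lambda^k(1+2\delta^2)\le1+3\delta^2$,
  and $\rho$ as in \textbf{(Tube)} with $B(M,\rho)\subset U$. For
  $0<r\le\rho$ put
  \[
    \eps=\delta r,\qquad h(y)=g(P(y)/r)\quad(y\in\R^{k+2}).
  \]
  Then $3\eps<\rho$ and $h$ is $(1/r)$-Lipschitz.

  \smallskip\noindent\texttt{Step 1: Definition of $M'$.}
  \par For $z\in\C$, the mean of $a\mapsto|z-a|^{-1}$ over $D_{1/4}$ is
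  largest when $z=0$, and then it equals $8$. By Fubini's theorem, the
  points $a\in D_{1/4}$ with
  \begin{equation}\label{eq:mean}
    \int_M\frac{d\Hm^k}{|h-a|}\le8\,\Hm^k(M)
  \end{equation}
  form a set of positive measure. By Sard's theorem we can fix one that
  is a regular value of $h|_M$. Let
  \[
    G(x,w)=w^2-\eps^2(h(x)-a),\qquad
    \Sigma=\{(x,w)\in M\times\C:G(x,w)=0\}.
  \]
  The set $\Sigma$ is nonempty and compact, and lies in
  $M\times D_{2\eps}$. At each point of $\Sigma$ the differential $dG$
  is onto. If $w\ne0$ this is because $\partial_wG=2w$; if $w=0$ it is
  because $h(x)=a$ is a regular value. As a regular level set, $\Sigma$
  is a smooth $k$-manifold without boundary, has trivial normal bundle,
  and inherits an orientation from $M\times\C$ and $\C$. Hence
  $M'=E(\Sigma)\subset B(M,2\eps)$ is admissible.

  \smallskip\noindent\texttt{Step 2: Proof of (Deg) and (Area).}
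  \par The set $Z=M\cap\{h=a\}$ is empty or a $(k-2)$-dimensional
  submanifold. So $Z$ is $\Hm^k$-null, and so is the part
  $Z\times\{0\}$ of $\Sigma$ above it. Locally over $M\setminus Z$, the
  manifold $\Sigma$ consists of the graphs of two smooth functions
  $\pm f$, where $f^2=\eps^2(h-a)$. Both graphs are oriented like $M$,
  because multiplication by $\partial_wG=2w$ preserves the orientation
  of $\C$. The maps $(x,w)\mapsto E(x,tw)$, $0\le t\le1$, form a
  homotopy in $U$ from the projection $\mathrm{pr}:\Sigma\to M$ to
  $E|_\Sigma$. For closed $\omega$, Stokes' theorem gives
  \[
    \int_{M'}\omega=\int_\Sigma E^*\omega
    =\int_\Sigma\mathrm{pr}^*\omega=2\int_M\omega.
  \]
  This is \textbf{(Deg)}.

  From $2f\,df=\eps^2\,d(h|_M)$ we get
  $\|df\|^2\le\delta^2/(4|h-a|)$. Since $f$ takes values in $\R^2$, its
  differential has at most two nonzero singular values
  $\sigma_1,\sigma_2$. The area element of its graph is therefore
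  $\sqrt{(1+\sigma_1^2)(1+\sigma_2^2)}\le1+\|df\|^2$. By
  \eqref{eq:mean},
  \[
    \Hm^k(\Sigma)\le2\int_M\Bigl(1+\frac{\delta^2}{4|h-a|}\Bigr)d\Hm^k
    \le2(1+2\delta^2)\Hm^k(M).
  \]
  As $\Hm^k(M')\le\lambda^k\Hm^k(\Sigma)$, this proves \textbf{(Area)}.

  \smallskip\noindent\texttt{Step 3: Proof of (Gap).}
  \par We show that $v=q/\eps$ is an approximate square root of $h$ on
  $B(M',\eps/100)$. Let $|y-y'|<\eps/100$, where $y'=E(x,w)$ and
  $(x,w)\in\Sigma$. Then $v(y')^2=h(x)-a$ and $|v(y')|<2$. The segment
  $[y,y']$ stays within $3\eps$ of $x$, so it lies in $B(M,\rho)$,
  where $\|dq\|\le2$. Thus $|v(y)-v(y')|\le1/50$ and
  $|v(y)+v(y')|\le5$, and
  \[
    |v(y)^2-h(y)|\le|v(y)^2-v(y')^2|+|a|+|h(x)-h(y)|
    \le\frac1{10}+\frac14+3\delta<\frac12.
  \]
  Now let $C$ and $\Phi$ be as in \textbf{(Gap)}, so that
  $h(\Phi(rz))=g(z)$ for $z\in r^{-1}C$. If $\Phi(C)$ were contained in
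  $B(M',\eps/100)$, the function $u(z)=v(\Phi(rz))$ would contradict
  Lemma~\ref{lem:root}.
\end{proof}

\section{$k$-cycle in $\R^{k+2}$}\label{sec:cycle}
For $n\ge1$ let $\delta_n=1/(30+n)$, and let $P_1,P_2,\dots$ run
periodically through all the coordinate projections. Then
\begin{equation}\label{eq:delta}
  \sum_n\delta_n^2<\infty,\qquad
  \sum_{n:\,P_n=P}\delta_n=\infty
  \quad\text{for each coordinate projection }P.
\end{equation}

\begin{constr}[Nested tubes]\label{constr:tubes}
  We choose admissible manifolds $M_n$ and tubes $U_n=B(M_n,\rho_n)$.
  The radius $\rho_n$ is always taken so small that \textbf{(Tube)}
  holds for $M_n$ with $\lambda^k=1+1/n$.

  Let $M_1$ be the unit sphere of $\R^{k+1}\times\{0\}$, and choose
  $\rho_1$. Given $M_n$ and $\rho_n$, apply Lemma~\ref{lem:double} to
  $(M_n,U_n,P_n,\delta_n)$ with a small $r=r_n$, and call the result
  $M_{n+1}$. Then choose $\rho_{n+1}$. In these two choices we require
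  \begin{equation}\label{eq:scales}
    r_n\le\rho_n/n,\qquad \rho_{n+1}\le\delta_nr_n/200.
  \end{equation}
  Since $M_{n+1}\subset B(M_n,2\delta_nr_n)$, we have
  \begin{equation}\label{eq:nested}
    \overline{U_{n+1}}\subset B(M_n,3\delta_nr_n)
    \subset B(M_n,\rho_n/2)\subset U_n.
  \end{equation}
  In particular, $Y=\bigcap_nU_n=\bigcap_n\overline{U_n}$ is compact.
\end{constr}

\begin{lem}[The limit current]\label{lem:current}
  There is a nonzero simple $k$-current $T$ of finite mass with
  $\partial T=0$ and $\spt T\subset Y$.
\end{lem}
\begin{proof}
  \texttt{Step 1: Existence.}
  \par Let $T_n=2^{-n}[[M_n]]$ and
  $\Lambda_n=\prod_{j\ge n}(1+3\delta_j^2)$. By \eqref{eq:delta},
  $\Lambda_n$ is finite and tends to $1$. By \textbf{(Area)},
  $\mass(T_j)\le\Lambda_n\mass(T_n)$ for $j\ge n$. So a subsequence of
  $(T_j)$ converges weakly*, as vector measures, to a current $T$ with
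  \begin{equation}\label{eq:mass}
    \mass(T)\le\Lambda_n\mass(T_n)\quad\text{for all }n.
  \end{equation}
  As $\partial T_j=0$ and $\spt T_j\subset U_n$ for $j\ge n$, we have
  $\partial T=0$ and $\spt T\subset Y$.

  \smallskip\noindent\texttt{Step 2: Nontriviality.}
  \par Let $\omega_n$ be the pull-back of the volume form of $M_n$
  under the projection $p:U_n\to M_n$. Being the pull-back of a form of
  top degree, $\omega_n$ is closed, and simple at every point. By
  \textbf{(Tube)}, $|\omega_n|\le1+1/n$. For $j\ge n$ we have
  $U_j\subset U_n$, so \textbf{(Deg)} gives
  $T_{j+1}(\omega_n)=T_j(\omega_n)$. All $T_j$ with $j>n$ are supported
  in the compact set $\overline{U_{n+1}}\subset U_n$, so we may pass to
  the limit:
  \begin{equation}\label{eq:calib}
    T(\omega_n)=T_n(\omega_n)=\mass(T_n)>0.
  \end{equation}
  Hence $T\ne0$.

  \smallskip\noindent\texttt{Step 3: Simplicity.}
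  \par Write $T=\tau\|T\|$. Expanding the square and using
  \eqref{eq:calib} and \eqref{eq:mass}, we get
  \begin{align*}
    \int|\tau-\omega_n|^2\,d\|T\|
    &=\mass(T)+\int|\omega_n|^2\,d\|T\|-2T(\omega_n)\\
    &\le\Bigl(1+\Bigl(1+\frac1n\Bigr)^2-\frac2{\Lambda_n}\Bigr)\mass(T)
    \longrightarrow0.
  \end{align*}
  So a subsequence of $(\omega_n)$ converges to $\tau$ at
  $\|T\|$-almost every point. The simple $k$-vectors form a closed set,
  and therefore $T$ is simple.
\end{proof}

\begin{thm}[$2$-unrectifiability of $Y$]\label{thm:unrect}
  The set $Y$ is purely $2$-unrectifiable.
\end{thm}
\begin{proof}
  \texttt{Step 1: Reduction to graphs.}
  \par A Lipschitz image of a subset of $\R^2$ is covered, up to an
  $\Hm^2$-null set, by countably many $2$-dimensional
  $C^1$-submanifolds \cite[3.2.29]{Fed}. Each of these is locally the
  graph of a Lipschitz map over a disc in a coordinate plane, and such
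  a map has a Lipschitz extension to the whole plane. So it suffices to
  consider a coordinate projection $P$ and an $L$-Lipschitz map
  $\Phi:\C\to\R^{k+2}$ with $P\circ\Phi=\mathrm{id}$ (hence $L\ge1$),
  and to prove that $K=\Phi^{-1}(Y)$ satisfies $|K|=0$.

  The open sets $A_n=\Phi^{-1}(U_n)$ decrease to $K$. They are bounded,
  because $A_1\subset P(U_1)$.

  \smallskip\noindent\texttt{Step 2: Holes at scale $r_n$.}
  \par Fix $n\ge18L$ with $P_n=P$. Tile $\C$ by closed squares of side
  $2\pi r_n$ centred at the points of $2\pi r_n\Z^2$, and let $Q$ be a
  square that meets $K$. By \eqref{eq:nested}, $\Phi(Q)$ meets
  $B(M_n,\rho_n/2)$. By \eqref{eq:scales}, its diameter is at most
  $9Lr_n\le\rho_n/2$. Hence $Q\subset A_n$.

  Let $C\subset Q$ be a circle concentric with $Q$, with radius in
  $[r_n,2r_n]$. By \textbf{(Gap)} there is $z\in C$ with
  $\dist(\Phi(z),M_{n+1})\ge\delta_nr_n/100$. On the arc of $C$ with
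  midpoint $z$ and length $\delta_nr_n/(100L)$, the map $\Phi$ stays at
  distance at least $\delta_nr_n/200\ge\rho_{n+1}$ from $M_{n+1}$. So
  this arc misses $A_{n+1}$. Integrating over the radius, we get
  \[
    |Q\cap(A_n\setminus A_{n+1})|\ge\frac{\delta_nr_n^2}{100L}
    \ge\frac{\delta_n}{4000L}\,|Q|.
  \]
  The squares that meet $K$ cover $K$ and have disjoint interiors.
  Therefore
  \begin{equation}\label{eq:holes}
    |A_n\setminus A_{n+1}|\ge\frac{\delta_n}{4000L}\,|K|.
  \end{equation}

  \smallskip\noindent\texttt{Step 3: Summing over the scales.}
  \par The sets $A_n\setminus A_{n+1}$ are disjoint subsets of $A_1$,
  so \eqref{eq:holes} gives
  \[
    \frac{|K|}{4000L}\sum_{n\ge18L,\ P_n=P}\delta_n\le|A_1|<\infty.
  \]
  The series diverges by \eqref{eq:delta}. Hence $|K|=0$.
\end{proof}

\end{document}
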